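\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[A Classical Coupling of Independences]{A Classical Coupling of the Boolean, Monotone, Free, and Tensor Independences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The five natural independences, and all their mixtures described by bigraphs, are coupled on one classical probability space. The expectation of a word in nested projections is shown to be the probability of an explicit event. This event grows whenever a pair of algebras passes from boolean to monotone, from monotone to free, or from free to tensor independence. We deduce a comparison theorem for words in monotone functions of independent operators. For sums we obtain a Poisson formula for the Laplace transform, valid also for non-compactly supported measures. For graph products the Laplace transform increases with the graph, whatever the marginal distributions. Finally, the boolean, monotone, free, and classical convolutions of centered measures with finite third moments are shown to form a chain in the fourth convex order.
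\end{abstract}

\maketitle

\section{Introduction}

Quantum probability has five natural notions of independence: boolean, monotone, anti-monotone, free, and tensor independence \cite{muraki}. Each defines a convolution, which can be described by adding independent operators or by a suitable transform. For non-compactly supported measures the two descriptions were identified by Bercovici and Voiculescu \cite{bv} in the free case and by Franz \cite{franz} in the monotone and boolean cases. But each independence has its own Hilbert space and its own transform, and this makes it hard to compare them. The purpose of this paper is to construct one classical probabilistic model for all of them, in which they are ordered by inclusion of events.

We work with the bigraph independence of Gilliers and Jekel \cite{gj}, where one of the five relations is prescribed for each pair of algebras. It includes graph products, also known as $\Lambda$- or $\varepsilon$-independence \cite{mlotkowski,sw}, and BMT independence \cite{bmt}. A mixed moment is a sum of products of free cumulants over a set of admissible partitions. This set grows when the relation between two algebras moves up in the order
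\[
\text{boolean}\ <\ \text{monotone, anti-monotone}\ <\ \text{free}\ <\ \text{tensor}.
\]
No inequality can be read off from this, because even the free cumulants of a projection take both signs.

Our main result, Theorem \ref{thm-coupling}, replaces the signed sum by a union of events. Let $p_1,\ldots,p_m$ be projections taken from independent algebras, and suppose that those from the same algebra are totally ordered. Set $t_k=\Phi(p_k)$, where $\Phi$ is the state, and let $U_1,\ldots,U_m$ be classically independent and uniform on $(0,1]$. Call a set $B$ of indices good if
\[
U_k\cdot\min\{t_l;\ l\in B,\ l>k\}\le t_k\qquad\text{for all }k\in B,
\]
where $\min\emptyset=1$. Then
\begin{equation}\label{eq-intro}
\Phi(p_1\cdots p_m)=\Prob(\text{some admissible partition has only good blocks}).
\end{equation}
The random variables and the good sets are the same for all independences. Only the admissible partitions change.

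It follows that the expectation of a word in non-negative increasing functions of independent self-adjoint operators is non-negative and increases with the bigraph, see Theorem \ref{thm-comparison}. The operators may have arbitrary distributions. If boolean or monotone relations occur, a condition on the values of the functions at the origin is needed. In particular, for free positive operators $A$ and $B$, every word with $i$ letters $A$ and $j$ letters $B$ has a trace between $0$ and $\Phi(A^iB^j)$. For general positive matrices both bounds fail \cite{jh,plevnik}.

Section \ref{sec-convolutions} deals with convolutions. As pointed out in \cite{gj}, an analytic theory of convolution for general bigraphs has been lacking. In Theorem \ref{thm-poisson} we express the Laplace transform of a sum of semi-bounded operators as the probability of an event for a Poisson point process. For graph products, Theorem \ref{thm-graph} shows that the Laplace transform increases with the graph, without any assumption on the marginals. This yields comparisons of spectral edges and of logarithmic potentials. We also compare the multiplicative boolean convolution introduced in \cite{franz} with its monotone, free, and classical counterparts.

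The closest earlier results compare the free and the classical convolution. Arizmendi and Johnston \cite{aj} did this for logarithmic potentials, and Hein\"avaara \cite{heinavaara} for all functions with non-negative fourth derivative, see also \cite{soong}. Kumar and Meka \cite{km} derived Hein\"avaara's inequality from a strengthening of the Golden--Thompson inequality. These results require a trace, and the upper bound is always a classical convolution. For semicircular variables, monotonicity in the graph can be seen from the moment formula, which then has no signs, cf.\ \cite{osty}.

Finally, in Section \ref{sec-relations} we extend Hein\"avaara's inequality to a chain containing the boolean and the monotone convolution. We show by an example that this finer comparison fails for general bigraphs. Whether it holds for all graph products is left open.

\section{Preliminaries}

\subsection{Quantum probability}

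We consider operators on a Hilbert space $H$ with a unit vector $\Omega$, and write $\Phi(X)=\langle\Omega,X\Omega\rangle$. The distribution $\mu=\mathcal{L}(X,\Omega)$ of a self-adjoint operator $X$, bounded or not, is determined by $\Phi(f(X))=\int f\dd\mu$ for bounded Borel functions $f$. A measure is centered if its mean exists and is zero. The symbols $\Prob$ and $\Ex$ always refer to classical probability spaces.

\subsection{Partitions and free cumulants}

Let $[m]=\{1,\ldots,m\}$. Two disjoint sets $B,B'\subseteq[m]$ with $\min B<\min B'$ {\em cross} if
\begin{equation}\label{eq-cross}
\min B'<k<\max B'\qquad\text{for some }k\in B.
\end{equation}
We denote by $NC(B)$ the set of partitions of $B$ without crossing blocks.

Fix a finite set $V$ of colors and a coloring $c:[m]\to V$. A {\em moment function} $M$ assigns a number to each non-empty monochromatic set $B\subseteq[m]$. Its free cumulants $\kappa_M$ are defined recursively by
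\begin{equation}\label{eq-cumulants}
M(B)=\sum_{\pi\in NC(B)}\ \prod_{B'\in\pi}\kappa_M(B').
\end{equation}
Thus $\kappa_M(B)$ is a linear combination of the products $\prod_{B'\in\pi}M(B')$, $\pi\in NC(B)$, with coefficients that do not depend on $M$.

The moment function of bounded operators $a_1,\ldots,a_m$ is $M(B)=\Phi(\prod_{k\in B}a_k)$, the product being taken in increasing order. Adding constants to the $a_k$ does not change $\kappa_M(B)$ if $|B|\ge2$, see \cite[Lecture 11]{ns}.

\subsection{Cauchy transforms and convolutions}\label{subsec-cauchy}

For a probability measure $\mu$ on $\R$ and ${\rm Im}\,z>0$ we set
\[
G_\mu(z)=\int\frac{{\rm d}\mu(x)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad h_\mu(z)=z-F_\mu(z).
\]
One has ${\rm Im}\,h_\mu\le0$. If $\mu$ is centered and compactly supported, then $h_\mu$ is the Cauchy transform of a finite positive measure with compact support \cite{maassen}.

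The boolean and the monotone convolution are characterized by $h_{\mu\uplus\nu}=h_\mu+h_\nu$ and $F_{\mu\triangleright\nu}=F_\mu\circ F_\nu$. For the free convolution there are reciprocal Cauchy transforms $\omega_1,\omega_2$ of probability measures such that
\begin{equation}\label{eq-subordination}
F_{\mu\boxplus\nu}(z)=F_\mu\big(\omega_1(z)\big)=F_\nu\big(\omega_2(z)\big)=\omega_1(z)+\omega_2(z)-z.
\end{equation}
These convolutions are associative and weakly continuous. See \cite{bv,franz} and the references given there.

\section{A Classical Model for Mixed Independences}

\begin{definition}\cite{gj}
A {\em bigraph} on $V$ is a pair $\G=(E_1,E_2)$ of subsets of $V\times V$, where $E_1$ is reflexive and $E_2\subseteq E_1$ is symmetric and irreflexive.
\end{definition}

The inclusion $E_2\subseteq E_1$ is a normalization which involves no loss of generality, see \cite{gj}. We write $\G\le\G'$ if $E_1\subseteq E_1'$ and $E_2\subseteq E_2'$. We say that two colors $v,w$ {\em clash} if $(v,w)\notin E_2$. Every color clashes with itself. A color $v$ is {\em constrained} if $(w,v)\notin E_1$ for some $w$.

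For a partition $\pi$ of $[m]$ into monochromatic blocks, let
\[
D(\pi)=\big\{k;\ \min B<k<\max B\text{ and }(c(B),c(k))\notin E_1\text{ for some }B\in\pi\big\}.
\]
For $J\subseteq[m]$, let $\cP_J(c,\G)$ be the set of those $\pi$ for which
\begin{itemize}
\item[(P1)] blocks with clashing colors do not cross,
\item[(P2)] every $k\in D(\pi)$ belongs to $J$ and forms a singleton of $\pi$.
\end{itemize}
The partitions in $\cP_\emptyset(c,\G)$ are called {\em admissible}. The set $J$ will serve to treat functions that do not vanish at the origin. Clearly
\begin{equation}\label{eq-inclusion}
\cP_J(c,\G)\subseteq\cP_J(c,\G')\qquad\text{if }\G\le\G'.
\end{equation}
For a moment function $M$ we set
\begin{equation}\label{eq-sigma}
\Sigma_{\G,J}(M)=\sum_{\pi\in\cP_J(c,\G)}\ \prod_{B\in\pi}\kappa_M(B)=\sum_\pi\gamma_\pi\prod_{B\in\pi}M(B).
\end{equation}
The second sum is obtained by expanding the cumulants. It runs over all partitions into monochromatic blocks, and its coefficients $\gamma_\pi$ do not depend on $M$.

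\begin{definition}\cite{gj}\label{def-independence}
Not necessarily unital $*$-algebras $\mathcal{A}_v\subseteq\mathcal{B}(H)$, $v\in V$, are {\em $\G$-independent} if
\[
\Phi(a_1\cdots a_m)=\Sigma_{\G,\emptyset}(M)
\]
for all $m$, all colorings $c$, and all $a_k\in\mathcal{A}_{c(k)}$, where $M$ is the moment function of $a_1,\ldots,a_m$.
\end{definition}

Following \cite{franz}, we call self-adjoint operators $X_v$ $\G$-independent if this holds for the algebras of all $f(X_v)$ with $f$ bounded and $f(0)=0$. One may use continuous or Borel functions $f$, since the defining identity passes to bounded pointwise limits.

\begin{remark}\label{rem-examples}
The following facts are proved in \cite{gj}.

(a) Let $v\ne w$. Then $\mathcal{A}_v$ and $\mathcal{A}_w$ are boolean independent if neither $(v,w)$ nor $(w,v)$ lies in $E_1$, and monotonically independent if only $(v,w)$ does. If both do, the algebras are tensor independent for $(v,w)\in E_2$ and free otherwise.

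(b) If $E_1=V\times V$, i.e.\ if no color is constrained, one obtains the independence of the {\em graph product} over $(V,E_2)$.

(c) Any family of $C^*$-probability spaces has $\G$-independent copies.

By (c), applied to the image measures under $\arctan$, there exist $\G$-independent self-adjoint operators with any prescribed distributions. The smallest bigraph gives boolean independence and the largest gives tensor independence.
\end{remark}

\subsection{Piles}

We first describe $\Sigma_{\G,J}(M)$ as a sum over paths. For each color $v$ let $L_v$ be a set of labels with a distinguished element $o$. For each $k\in[m]$ let $a_k$ be a matrix indexed by $L_{c(k)}$, with finitely many non-zero entries in each row. These matrices have the moment function
\begin{equation}\label{eq-matrix-moments}
M(\{k_1<\cdots<k_r\})=(a_{k_1}\cdots a_{k_r})(o,o).
\end{equation}

A {\em pile} is a finite list of {\em pieces}, each with a color $v$ and a label in $L_v\setminus\{o\}$. A piece is {\em exposed} if its color clashes with that of no later piece. So there is at most one exposed piece of each color.

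A {\em run} starts from the empty pile and performs the steps $1,\ldots,m$. With $v=c(k)$, step $k$ is as follows.
\begin{itemize}
\item[(S1)] If the pile contains a piece of a color $w$ with $(w,v)\notin E_1$, the step is {\em blocked}. The pile does not change. The weight of the step is $a_k(o,o)$ if $k\in J$, and $0$ otherwise.
\item[(S2)] If the step is not blocked and there is an exposed piece of color $v$, with label $s$, choose $s'\in L_v$. The weight is $a_k(s,s')$. The piece is removed if $s'=o$. Otherwise it keeps its place and gets the label $s'$.
\item[(S3)] In the remaining case choose $s'\in L_v$. The weight is $a_k(o,s')$. If $s'\ne o$, a piece with color $v$ and label $s'$ is appended to the list.
\end{itemize}
The weight of a run is the product of the weights of its steps. A run is {\em closed} if it ends with the empty pile. The {\em partition of a closed run} has one block for each piece, formed by the steps that act on it. All other steps are singletons.

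Piles are a variant of heaps of pieces \cite{viennot}. The next proof combines two known devices. One is the expansion of mixed moments in boolean cumulants \cite{fmns,jl,gj}. The other is Voiculescu's realization of prescribed free cumulants on a full Fock space, see \cite[Lecture 21]{ns}. It will be important that the matrices need not be Hermitian.

\begin{proposition}\label{prop-piles}
The total weight of the closed runs is $\Sigma_{\G,J}(M)$, where $M$ is given by Equation \eqref{eq-matrix-moments}.
\end{proposition}

\begin{proof}
We first show that the total weight depends on the matrices only through $M$. Whether a step is blocked, and which pieces are exposed, does not depend on the labels. Group the closed runs according to what remains when the labels of the pieces are forgotten. The runs in one group have the same partition $\pi$. Their total weight is zero if they have a blocked step outside $J$. Otherwise it is $\prod_{B\in\pi}\beta(B)$, where
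\[
\beta(\{k_1<\cdots<k_r\})=\sum_{s_1,\ldots,s_{r-1}\ne o}a_{k_1}(o,s_1)a_{k_2}(s_1,s_2)\cdots a_{k_r}(s_{r-1},o).
\]
Splitting the matrix product in \eqref{eq-matrix-moments} at the visits to $o$, we see that $M(B)$ is the sum of $\prod_{B'\in\pi}\beta(B')$ over the partitions $\pi$ of $B$ into intervals. So $M$ determines $\beta$ recursively.

It is therefore enough to treat one family of matrices with the given moment function. Let $L_v$ be the set of finite stacks of indices of color $v$, and let $o$ be the empty stack. The matrix $a_k$ allows two kinds of moves, and its other entries are zero. If $k$ is on top of the stack, it can be removed, with weight $1$. If $B$ is monochromatic and $\min B=k$, then $B$ can be {\em opened}, with weight $\kappa_M(B)$. This means that the elements of $B\setminus\{k\}$ are put on the stack, the smallest on top. Since $a_k(o,o)=\kappa_M(\{k\})$, a blocked step $k\in J$ can be regarded as opening $\{k\}$.

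An index $j$ can be removed only at step $j$. So in a closed run made of these moves, either step $j$ opens a set and $j$ is never put on the pile, or step $j$ is a removal and $j$ was put on the pile exactly once. Hence the opened sets form a partition $\pi$ into monochromatic blocks. It determines the run, and the weight of the run is $\prod_{B\in\pi}\kappa_M(B)$.

Conversely, take such a partition $\pi$ and try to carry out the run that it prescribes. As long as this succeeds, the pile before step $k$ holds exactly those $j\ge k$ whose block has its minimum below $k$. So step $k$ is blocked if and only if $k\in D(\pi)$. In this case the run can continue if and only if $k\in J$ and $\{k\}\in\pi$. This is (P2).

At an unblocked step a block can always be opened. Say that an index lies above another one if it is in a later piece, or higher in the same stack. A newly opened block is put above all indices of clashing color, and this order never changes. At an unblocked step $k$, the index $k$ can be removed if and only if no index of clashing color lies above it. For $k\in B$ this fails exactly when some block $B'$ of clashing color satisfies $\min B<\min B'<k<\max B'$. By \eqref{eq-cross}, excluding this is (P1).

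Thus the total weight is $\Sigma_{\G,J}(M)$. It remains to check that the new matrices have the moment function $M$. Apply the same argument to the steps in one monochromatic set $B=\{k_1<\cdots<k_r\}$. The pile then has at most one piece, and we get
\[
(a_{k_1}\cdots a_{k_r})(o,o)=\sum_{\pi\in NC(B)}\ \prod_{B'\in\pi}\kappa_M(B')=M(B).\qedhere
\]
\end{proof}

\subsection{The coupling}

\begin{definition}\label{def-good}
Let $t_1,\ldots,t_m\in[0,1]$ and $U_1,\ldots,U_m\in(0,1]$. A non-empty set $B\subseteq[m]$ is {\em good} if
\[
U_k\cdot\min\{t_l;\ l\in B,\ l>k\}\le t_k\qquad\text{for all }k\in B,
\]
where $\min\emptyset=1$. A partition is good if all its blocks are good.
\end{definition}

From now on the $U_k$ are independent and uniformly distributed. If all $t_k$ are positive, we set $u_k=\min(1,t_k/U_k)$. Then $t_k\le u_k$, and $B$ is good if and only if
\begin{equation}\label{eq-served}
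\text{each $k\in B$ with $u_k<1$ has some $l\in B$ with $l>k$ and $t_l\le u_k$.}
\end{equation}
Define maps $T_k:(0,1]\to(0,1]$ by
\[
T_k(s)=\begin{cases}s&\text{if }s<t_k,\\ u_k&\text{if }s\ge t_k.\end{cases}
\]
In the second case we say that $T_k$ {\em resets} $s$.

\begin{lemma}\label{lem-one-color}
Let all $t_k$ be positive and $B=\{k_1<\cdots<k_r\}$. Then $B$ is good if and only if $T_{k_r}\circ\cdots\circ T_{k_1}(1)=1$. This event has probability $\min_{k\in B}t_k$.
\end{lemma}

\begin{proof}
We always have $T_k(s)\le u_k$. If $k$ violates \eqref{eq-served}, then the value obtained after $T_k$ is less than $1$ and is never reset. Conversely, suppose that the final value is less than $1$, and let $k$ be the last step at which a reset took place. Then the final value is $u_k$, and $u_k<t_l$ for all later $l\in B$. So $k$ violates \eqref{eq-served}.

Set $\tau_i=\min(t_{k_i},\ldots,t_{k_r})$ and $\tau_{r+1}=1$. The condition on $U_{k_i}$ has probability $\min(1,t_{k_i}/\tau_{i+1})=\tau_i/\tau_{i+1}$. The product of these numbers is $\tau_1$.
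\end{proof}

\begin{theorem}\label{thm-coupling}
Let $t_1,\ldots,t_m\in[0,1]$ and $M_t(B)=\min_{k\in B}t_k$. Then, for every bigraph $\G$, every coloring $c$, and every $J\subseteq[m]$,
\begin{equation}\label{eq-coupling}
\Sigma_{\G,J}(M_t)=\Prob\big(\cP_J(c,\G)\text{ contains a good partition}\big).
\end{equation}
In particular, let $(\mathcal{A}_v)_{v\in V}$ be $\G$-independent, and let $p_k\in\mathcal{A}_{c(k)}$ be projections such that those of the same color are totally ordered. Then, with $t_k=\Phi(p_k)$,
\[
\Phi(p_1\cdots p_m)=\Prob\big(\cP_\emptyset(c,\G)\text{ contains a good partition}\big).
\]
\end{theorem}

\begin{proof}
The moment function of the projections is $M_t$, so we only have to prove \eqref{eq-coupling}. Suppose first that some $t_k$ is zero. Then the left-hand side vanishes by \eqref{eq-sigma}. The right-hand side vanishes too, since the last such $k$ lies in no good set. So let all $t_k$ be positive.

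Let $M_U(B)$ be $1$ if $B$ is good and $0$ otherwise. These random variables are independent for disjoint sets $B$, and $\Ex M_U(B)=M_t(B)$ by Lemma \ref{lem-one-color}. Equation \eqref{eq-sigma} therefore gives
\[
\Sigma_{\G,J}(M_t)=\Ex\,\Sigma_{\G,J}(M_U).
\]
Now fix $U_1,\ldots,U_m$. Take $L_v=(0,1]$ and $o=1$, and let $a_k(s,s')$ be $1$ if $s'=T_k(s)$ and $0$ otherwise. By Lemma \ref{lem-one-color} these matrices have the moment function $M_U$. There is at most one run of non-zero weight, and its weight is $1$. By Proposition \ref{prop-piles} it remains to show that a closed run of weight $1$ exists if and only if $\cP_J(c,\G)$ contains a good partition.

Suppose that there is such a run, and let $\pi$ be its partition. Along each block the maps $T_k$ lead from $1$ back to $1$, so $\pi$ is good. If $k\in D(\pi)$, then step $k$ is blocked by the piece of the surrounding block. So $k$ lies in $J$ and is a singleton. Finally, let $B$ and $B'$ cross as in \eqref{eq-cross}. At step $k$ the piece of $B$ is exposed, although the piece of $B'$ is present and comes later. So their colors do not clash. Hence $\pi\in\cP_J(c,\G)$.

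Conversely, let $\pi\in\cP_J(c,\G)$ be good. For each $k$ with $u_k<1$ choose $\sigma(k)>k$ in the block of $k$ such that $t_{\sigma(k)}\le u_k$. Define the {\em date} of a piece as the last step at which it was appended or its label was reset. A piece with date $k$ has color $c(k)$ and label $u_k<1$. We prove the following statement by induction on $n$.
\begin{quote}
The first $n$ steps can be performed with weight $1$. After them, the date $k$ of every piece satisfies $\sigma(k)>n$.
\end{quote}
This is trivial for $n=0$. For $n=m$ it says that the run is closed.

Assume the statement for $n-1$. Suppose first that step $n$ is blocked by a piece with date $k$. Then $c(k)\ne c(n)$, so $k<n<\sigma(k)$ and $n\in D(\pi)$. By (P2) we have $n\in J$ and $\{n\}\in\pi$. As $\{n\}$ is good, $u_n=1$, and the step has weight $1$. As $n$ is a singleton, it is not a value of $\sigma$. This proves the statement for $n$.

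Suppose now that step $n$ is not blocked. Then it can be performed with weight $1$. We only have to consider a piece $P$ whose date $k$ satisfies $\sigma(k)=n$. Its color is $v=c(n)$ and its label is $u_k\ge t_n$. If $P$ is exposed, step $n$ resets its label, so $P$ is removed or gets the date $n$. It therefore suffices to show that $P$ is exposed.

Assume that it is not, and let $Q$ be the first piece after $P$ whose color clashes with $v$. The color of $Q$ is not $v$. For otherwise $P$ was not exposed when $Q$ was appended, so at that time a piece whose color clashes with $v$ lay between them. This piece cannot be removed while $Q$ is present, which contradicts the choice of $Q$.

Right after step $k$ the piece $P$ was exposed, so $Q$ was appended later. The date $k'$ of $Q$ therefore satisfies
\[
k<k'<n=\sigma(k)<\sigma(k').
\]
The last inequality follows from the induction hypothesis and from $c(k')\ne c(n)$. So the blocks of $k$ and $k'$ cross, although their colors clash. This contradicts (P1).
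\end{proof}

\begin{remark}\label{rem-pqpq}
(a) Let $p,q$ be projections with $\Phi(p)=\alpha$ and $\Phi(q)=\beta$, and consider the word $pqpq$. Let $A_k=\{U_k\le t_k\}$. In the boolean, monotone, free, and tensor case, the event in the theorem is the intersection of $A_3\cap A_4$ with
\[
A_1\cap A_2,\qquad A_2,\qquad A_1\cup A_2,\qquad\text{the whole space},
\]
respectively. In the free case this gives the familiar value $\alpha\beta(\alpha+\beta-\alpha\beta)$.

(b) For a graph product with one projection of each color, the projections generate a right-angled Hecke algebra. The idea of reading products in a Hecke algebra as Markov chains appears in \cite{dr}, and our random pile is then a chain of this kind.
\end{remark}

\subsection{Comparison of mixed moments}

\begin{theorem}\label{thm-comparison}
Let $(X_v)_{v\in V}$ be $\G$-independent self-adjoint operators with arbitrary distributions $\mu_v$. Let $c:[m]\to V$, and let $f_1,\ldots,f_m:\R\to[0,\infty)$ be bounded functions such that
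\begin{itemize}
\item[(H1)] the functions of each color are all non-decreasing or all non-increasing,
\item[(H2)] $f_k(0)\le\int f_k\dd\mu_{c(k)}$ whenever $c(k)$ is constrained.
\end{itemize}
Choose $\theta_1,\ldots,\theta_m\in[0,1]$ such that $f_k(0)=\theta_k\int f_k\dd\mu_{c(k)}$ whenever $c(k)$ is constrained. Let the random set $J$ contain each $k$ with probability $\theta_k$, these choices being independent of each other and of $U_1,\ldots,U_m$. Then
\begin{equation}\label{eq-words}
\Phi\Big(\prod_{k=1}^mf_k(X_{c(k)})\Big)=\int_{(0,\infty)^m}\Prob\big(\cP_J(c,\G)\text{ contains a good partition}\big)\dd y,
\end{equation}
where the good sets are defined with $t_k=\mu_{c(k)}(\{f_k>y_k\})$.

Consequently, if $\G\le\G'$ and the $X_v'$ are $\G'$-independent w.r.t.\ a vector state $\Phi'$, with the same distributions $\mu_v$, then
\begin{equation}\label{eq-comparison}
0\le\Phi\big(f_1(X_{c(1)})\cdots f_m(X_{c(m)})\big)\le\Phi'\big(f_1(X'_{c(1)})\cdots f_m(X'_{c(m)})\big).
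\end{equation}
\end{theorem}

\begin{proof}
Let $M(B)=\int\prod_{k\in B}f_k\dd\mu_{c(B)}$. Write $f_k=f_k(0)+(f_k-f_k(0))$, expand the product, and apply Definition \ref{def-independence} to each term. We get a sum over pairs consisting of a set $I$, on which the constants were chosen, and an admissible partition of $[m]\setminus I$. Adding the elements of $I$ as singletons gives a partition $\pi\in\cP_{[m]}(c,\G)$. Given $\pi$, the set $I$ can be any set of singletons that contains $D(\pi)$.

Sum over $I$ first. A singleton $k\in D(\pi)$ has a constrained color and contributes $f_k(0)=\theta_k\kappa_M(\{k\})$. Any other singleton contributes $f_k(0)+\int(f_k-f_k(0))\dd\mu_{c(k)}=\kappa_M(\{k\})$. A larger block $B$ contributes $\kappa_M(B)$, since constants do not affect this cumulant. So the left-hand side of \eqref{eq-words} equals
\[
\sum_{\pi\in\cP_{[m]}(c,\G)}\ \prod_{k\in D(\pi)}\theta_k\prod_{B\in\pi}\kappa_M(B)=\Ex\,\Sigma_{\G,J}(M).
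\]
By (H1), the sets $\{f_k>y_k\}$ of one color are totally ordered by inclusion. Hence
\[
M(B)=\int_{(0,\infty)^B}\ \min_{k\in B}\mu_{c(k)}(\{f_k>y_k\})\dd y.
\]
By \eqref{eq-sigma} we get $\Sigma_{\G,J}(M)=\int\Sigma_{\G,J}(M_t)\dd y$, and Theorem \ref{thm-coupling} gives \eqref{eq-words}.

A color that is constrained for $\G'$ is constrained for $\G$. So we can use the same $\theta_k$ for both bigraphs, and \eqref{eq-comparison} follows from \eqref{eq-inclusion}.
\end{proof}

\begin{remark}
(a) Condition (H2) is void for graph products. In general it cannot be omitted, see Subsection \ref{subsec-counter}. Neither can (H1), since free projections with expectation $1/2$ satisfy $\Phi(pq(1-p)(1-q))=-1/16$.

(b) Conversely, the validity of \eqref{eq-comparison} for all data implies $\G\le\G'$. Take projections $p,q$ of colors $v\ne w$ with expectation $1/2$. Then $\Phi(pqp)$ is $1/4$ if $(v,w)\in E_1$ and $1/8$ otherwise. Similarly $\Phi(pqpq)$ is $1/4$ if $(v,w)\in E_2$ and at most $3/16$ otherwise.
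\end{remark}

\begin{corollary}\label{cor-polynomials}
Let $X=(X_v)$ and $X'=(X_v')$ be as in Theorem \ref{thm-comparison}, and assume that all these operators are bounded and positive. Let $Q$ be a non-commutative polynomial with non-negative coefficients. Then
\[
0\le\Phi\big(Q(X)\big)\le\Phi'\big(Q(X')\big)\le\int Q(x)\prod_{v\in V}{\rm d}\mu_v(x_v).
\]
For graph products with cyclic state vector we also have $\|Q(X)\|\le\|Q(X')\|$.
\end{corollary}

\begin{proof}
Apply \eqref{eq-comparison} to each monomial, with $f_k(x)=\min(x_+,R)$ for large $R$. The last inequality is the comparison with the largest bigraph.

For a graph product the admissible partitions are compatible with cyclic rotation of the word, and so are the cumulants of commuting operators. Hence $\Phi$ is a trace on the von Neumann algebra generated by the $X_v$. It is faithful, because a cyclic trace vector is separating. So $\|Q(X)\|=\lim_n\Phi\big((Q^*Q)^n(X)\big)^{1/2n}$, and the first part applies to $(Q^*Q)^n$.
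\end{proof}

\section{Mixed Convolutions}\label{sec-convolutions}

\subsection{Additive convolution of semi-bounded measures}

Let $X_v\ge-r$, $v\in V$, be $\G$-independent, where $r>0$, and suppose that the distributions $\mu_v$ have finite means. Then $\Omega$ belongs to the form domain of every $X_v$. Let $S$ be the form sum of the $X_v$. It is self-adjoint on the closure of the intersection of the form domains, so $\mathcal{L}(S,\Omega)$ is a probability measure. If the operator sum is essentially self-adjoint, as in the cases treated in \cite{bv,franz}, then $S$ is its closure.

For $s>0$ consider a Poisson point process on
\[
[0,s]\times V\times(-r,\infty)\times(0,1],
\]
whose intensity is the product of the Lebesgue measures and the counting measure on $V$. Order its points $(\tau,v,y,U)$ by their first coordinate. Give such a point the color $v$ and the number $t=\mu_v((-\infty,y))$. The numbers $t$ and $U$ determine the good finite sets of points.

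Let $A_\G(s)$ be the event that the points can be partitioned into good monochromatic finite blocks, in such a way that the blocks with more than one element are finite in number and form an admissible partition of their union.

\begin{theorem}\label{thm-poisson}
Assume in addition that $\mu_v$ is centered for every constrained color $v$. Then $\lambda_\G=\mathcal{L}(S,\Omega)$ is determined by
\begin{equation}\label{eq-poisson}
\int e^{-sx}\dd\lambda_\G(x)=e^{sr|V|}\,\Prob\big(A_\G(s)\big),\qquad s>0.
\end{equation}
In particular, $\int e^{-sx}\dd\lambda_\G\le\int e^{-sx}\dd\lambda_{\G'}$ for $\G\le\G'$ and $s>0$.
\end{theorem}

\begin{proof}
Let $N>0$, $S_N=\sum_v\min(X_v,N)$, and $f(x)=\min(N+r,(N-x)_+)$. Then $f(X_v)=N-\min(X_v,N)$, and therefore
\begin{equation}\label{eq-series}
e^{-sr|V|}\Phi(e^{-sS_N})=e^{-s(N+r)|V|}\sum_{m\ge0}\frac{s^m}{m!}\sum_{c:[m]\to V}\Phi\big(f(X_{c(1)})\cdots f(X_{c(m)})\big).
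\end{equation}
The function $f$ is non-increasing and $f(0)=N$. For a constrained color we have $\int f\dd\mu_v=N+\varepsilon_v$, where $\varepsilon_v=\int(x-N)_+\dd\mu_v$. So Theorem \ref{thm-comparison} applies, with $\theta=N/(N+\varepsilon_v)$ for the constrained colors and $\theta=1$ for the others. The level sets of $f$ are $\{f>N-y\}=(-\infty,y)$ for $-r<y<N$.

Insert \eqref{eq-words} into \eqref{eq-series}. The result is the probability that $\cP_J(c,\G)$ contains a good partition, for the word formed by the Poisson points with $y<N$. The expected number of these points that lie outside $J$ is at most $s(N+r)\sum_v\varepsilon_v/N$, which tends to zero as $N\to\infty$. So, up to an error that tends to zero, we may let $J$ contain all points. Call the resulting event $A^N$. It is defined like $A_\G(s)$, but with the points with $y<N$ only.

A point with $U\le t$ is a good singleton. The expected number of all other points is
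\[
s\sum_v\int_{-r}^\infty\mu_v([y,\infty))\dd y=s\sum_v\int(x+r)\dd\mu_v(x)<\infty.
\]
So almost surely they all satisfy $y<N$ for large $N$. For such $N$, the event $A^N$ implies $A_\G(s)$, by adding singletons. Conversely, $A_\G(s)$ implies $A^N$ for all large $N$, by deleting singletons. Hence $\Prob(A^N)\to\Prob(A_\G(s))$.

The quadratic forms of the $S_N$ increase to the form of $S$. By the monotone convergence theorem for forms, which does not require a dense domain \cite{simon}, we have $e^{-sS_N}\Omega\to e^{-sS}\Omega$. This proves \eqref{eq-poisson}. The last assertion follows from $A_\G(s)\subseteq A_{\G'}(s)$.
\end{proof}

\begin{corollary}\label{cor-sandwich}
Let $\mu_1,\ldots,\mu_n$ be centered and compactly supported, and let $\G\le\G'$ be bigraphs on $[n]$. Then, for all real $s$,
\[
\int e^{sx}\dd(\mu_1\uplus\cdots\uplus\mu_n)\le\int e^{sx}\dd\lambda_\G\le\int e^{sx}\dd\lambda_{\G'}\le\prod_{v=1}^n\int e^{sx}\dd\mu_v.
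\]
The convex hull of the support of $\lambda_\G$ is contained in that of $\lambda_{\G'}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-poisson} to $(X_v)$ and to $(-X_v)$. The endpoints of the support of $\lambda_\G$ are the limits of $s^{-1}\log\int e^{sx}\dd\lambda_\G$ as $s\to\pm\infty$.
\end{proof}

So the classical tail bounds that are derived from the Laplace transform hold for every bigraph independence, with the same constants. This applies, e.g., to the inequalities of Hoeffding, Bennett, and Bernstein for bounded centered variables.

\subsection{Additive convolution of arbitrary measures over a graph}

Let $E_1=V\times V$ and $\Gamma=(V,E_2)$. Let the $X_v$ be arbitrary $\G$-independent self-adjoint operators, and let $\Omega$ be cyclic for the von Neumann algebra that they generate. As in the proof of Corollary \ref{cor-polynomials}, $\Phi$ is a faithful trace on this algebra. Hence $\sum_vX_v$ is essentially self-adjoint. We denote the distribution of its closure by $\lambda_\Gamma$.

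We use two facts from \cite[Section 3]{bv} about self-adjoint operators $S,T$ affiliated with such an algebra. If $S\le T$, then the distribution function of $S$ dominates that of $T$. If $Sp=Tp$ for a projection $p$ in the algebra, then the two distribution functions differ by at most $\Phi(1-p)$.

\begin{theorem}\label{thm-graph}
Let $(\mu_v)_{v\in V}$ be arbitrary probability measures on $\R$, and let the graph $\Gamma'$ be obtained from $\Gamma$ by adding edges. Then
\[
\int e^{sx}\dd\lambda_\Gamma(x)\le\int e^{sx}\dd\lambda_{\Gamma'}(x)\qquad\text{for all }s\in\R,
\]
where the value $+\infty$ is allowed.
\end{theorem}

\begin{proof}
By reflection we may assume $s<0$. No color is constrained, so Theorem \ref{thm-poisson} gives the inequality for the operators $\max(-r,\min(X_v,N))$.

Let $N\to\infty$. Apply the second fact, with $p$ the infimum of the projections $1_{(-\infty,N]}(X_v)$. Since $\Phi(1-p)\le\sum_v\mu_v((N,\infty))$, the distributions of the sums converge weakly. They are supported in $[-r|V|,\infty)$, where $e^{sx}$ is bounded. So the inequality holds for the operators $\max(-r,X_v)$.

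Now let $r\to\infty$. By the two facts, the distribution functions of the sums increase to those of $\lambda_\Gamma$ and $\lambda_{\Gamma'}$. Since $\int e^{sx}\dd\lambda=|s|\int e^{sx}\lambda((-\infty,x])\dd x$, the claim follows by monotone convergence.
\end{proof}

\begin{remark}
The empty graph gives the free convolution and the complete graph gives the classical one. If all $\mu_v$ are supported in $[0,\infty)$, integration over $s$ shows that $\int g\dd\lambda_\Gamma$ increases with $\Gamma$ for every completely monotone function $g$. Likewise $\int\log(a+x)\dd\lambda_\Gamma(x)$ decreases with $\Gamma$ for every $a>0$, because
\[
\log(a+x)=\log a+\int_0^\infty(1-e^{-sx})e^{-as}\frac{{\rm d}s}{s}.
\]
For two compactly supported measures this is the inequality of \cite{aj}.
\end{remark}

\subsection{Multiplicative convolutions on the positive half-line}

Let $X$ and $Y$ be positive operators with distributions $\mu$ and $\nu$. Denote by $\lambda_{\rm b}$, $\lambda_{\rm m}$, $\lambda_{\rm f}$, $\lambda_{\rm t}$ the distribution of $\sqrt XY\sqrt X$ when $X-\mathbf{1}$ and $Y-\mathbf{1}$ are boolean, monotonically, freely, or tensor independent. Then $\lambda_{\rm b}$ is the multiplicative boolean convolution proposed in \cite{franz}. It is also shown there that $\lambda_{\rm m}$ is Bercovici's multiplicative monotone convolution. Furthermore $\lambda_{\rm f}=\mu\boxtimes\nu$.

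\begin{corollary}
Let $\mu$ and $\nu$ be compactly supported, with $\int\sqrt x\dd\mu\ge1$ and $\int y\dd\nu\ge1$. Then, for all integers $n\ge1$,
\[
\int x^n\dd\lambda_{\rm b}\le\int x^n\dd\lambda_{\rm m}\le\int x^n\dd\lambda_{\rm f}\le\int x^n\dd\lambda_{\rm t}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-comparison} to $X-\mathbf{1}$, $Y-\mathbf{1}$, and the word $(\sqrt XY\sqrt X)^n$. The functions are $\sqrt{(1+x)_+}$ and $(1+x)_+$, truncated at a large value. They equal $1$ at the origin, so the assumptions are exactly (H2).
\end{proof}

\section{A Finer Relation between Boolean, Monotone, Free, and Classical Convolutions}\label{sec-relations}

\subsection{The fourth convex order}

Let $\lambda,\lambda'$ be probability measures with finite third absolute moments. We write $\lambda\preceq_4\lambda'$ if their first three moments agree and
\[
\int(x-t)_+^3\dd\lambda(x)\le\int(x-t)_+^3\dd\lambda'(x)\qquad\text{for all }t\in\R.
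\]
This is equivalent to $\int f\dd\lambda\le\int f\dd\lambda'$ for all $f$ with convex second derivative. Indeed, such an $f$ is the sum of a cubic polynomial and a positive mixture of functions $(x-t)_+^3$ and $(t-x)_+^3$.

For $k\ge1$ let $\cS_k$ be the cone of functions $\int(z-x)^{-k}\dd\rho(x)$ on the upper half-plane, where $\rho$ is a finite positive measure with compact support. By weak compactness, $\cS_k$ contains the integral of a continuous family of its elements over a compact interval against a finite positive measure, provided that the masses and supports are uniformly bounded. This will be the case for all families below.

\begin{lemma}\label{lem-cones}
\begin{itemize}
\item[(i)] $\cS_j\cdot\cS_k\subseteq\cS_{j+k}$.
\item[(ii)] If $g\in\cS_k$ and $h\in\cS_1$, then $z\mapsto g(z-h(z))$ belongs to $\cS_k$.
\item[(iii)] If $\lambda,\lambda'$ are compactly supported and $G_{\lambda'}-G_\lambda\in\cS_5$, then $\lambda\preceq_4\lambda'$.
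\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the beta integral
\[
\frac1{(z-x)^j(z-y)^k}=\frac{(j+k-1)!}{(j-1)!\,(k-1)!}\int_0^1\frac{\theta^{j-1}(1-\theta)^{k-1}\dd\theta}{(z-\theta x-(1-\theta)y)^{j+k}}.
\]

For real $x$, the function $z-h(z)-x$ maps the upper half-plane into itself and is asymptotic to $z$. So its reciprocal is the Cauchy transform of a probability measure. The function is real and non-zero for large real $z$, so the support of this measure is bounded, locally uniformly in $x$. By (i) we get $(z-h(z)-x)^{-k}\in\cS_k$, and (ii) follows by integration over $x$.

For (iii), let $\rho$ represent $G_{\lambda'}-G_\lambda$. Then $\int f\dd(\lambda'-\lambda)=\frac1{24}\int f^{(4)}\dd\rho$ for $f(x)=(z-x)^{-1}$. Expanding at $z=\infty$ gives the same for polynomials, and hence for all $C^4$-functions. Now approximate $(x-t)_+^3$ by mollification.
\end{proof}

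\begin{theorem}\label{thm-chain}
Let $\mu_1,\ldots,\mu_n$ be centered probability measures with finite third absolute moments. Then
\[
\mu_1\uplus\cdots\uplus\mu_n\ \preceq_4\ \mu_1\triangleright\cdots\triangleright\mu_n\ \preceq_4\ \mu_1\boxplus\cdots\boxplus\mu_n\ \preceq_4\ \mu_1*\cdots*\mu_n.
\]
\end{theorem}

For the last relation we use Hein\"avaara's theorem \cite{heinavaara}, which states that $\mu\boxplus\nu\preceq_4\mu*\nu$ for all compactly supported $\mu$ and $\nu$.

\begin{proof}
Let first $\mu,\nu$ be centered and compactly supported. Then $h_\mu,h_\nu\in\cS_1$, and $-h_\mu'$, $-h_\nu'$, $-G_\mu'$ belong to $\cS_2$. For $0\le r\le1$ set
\[
A_r(z)=\frac1{z-h_\nu(z)-h_\mu\big(z-rh_\nu(z)\big)}.
\]
Then $A_0=G_{\mu\uplus\nu}$ and $A_1=G_{\mu\triangleright\nu}$. By Lemma \ref{lem-cones} we have $A_r\in\cS_1$ and
\[
\partial_rA_r(z)=A_r(z)^2\cdot(-h_\mu')\big(z-rh_\nu(z)\big)\cdot h_\nu(z)\in\cS_5.
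\]
Integration over $r$ gives
\begin{equation}\label{eq-bool-mon}
G_{\mu\triangleright\nu}-G_{\mu\uplus\nu}\in\cS_5.
\end{equation}

Next, Equation \eqref{eq-subordination} gives $\omega_1=z-h_\nu\circ\omega_2$ and $\omega_2=z-h_\mu\circ\omega_1$. The functions $z-\omega_1$ and $g=z-\omega_2$ have non-positive imaginary parts, and their sum $h_{\mu\boxplus\nu}$ belongs to $\cS_1$. By the uniqueness of the Nevanlinna representation, $g$ is the sum of a real constant and an element of $\cS_1$. The constant is zero, because $g(iy)=h_\mu(\omega_1(iy))\to0$ as $y\to\infty$. Set
\[
B_r(z)=G_\mu\Big(z-h_\nu\big(z-rg(z)\big)\Big).
\]
Then $B_0=G_{\mu\triangleright\nu}$, $B_1=G_{\mu\boxplus\nu}$, and
\[
\partial_rB_r(z)=(-G_\mu')\Big(z-h_\nu\big(z-rg(z)\big)\Big)\cdot(-h_\nu')\big(z-rg(z)\big)\cdot g(z)\in\cS_5.
\]
Hence
\begin{equation}\label{eq-mon-free}
G_{\mu\boxplus\nu}-G_{\mu\triangleright\nu}\in\cS_5.
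\end{equation}

Suppose now that all $\mu_i$ are compactly supported. Denote the boolean, monotone, free, and classical convolutions of $\mu_1,\ldots,\mu_n$ by $\beta_n$, $\mathfrak{m}_n$, $\phi_n$, $\gamma_n$. Write $\lambda\ll\lambda'$ for $G_{\lambda'}-G_\lambda\in\cS_5$. By Lemma \ref{lem-cones}(ii), $\lambda\ll\lambda'$ implies $\lambda\triangleright\mu_n\ll\lambda'\triangleright\mu_n$. With \eqref{eq-bool-mon} and \eqref{eq-mon-free}, induction gives
\[
\beta_n\ll\beta_{n-1}\triangleright\mu_n\ll\mathfrak{m}_{n-1}\triangleright\mu_n=\mathfrak{m}_n\ll\phi_{n-1}\triangleright\mu_n\ll\phi_n.
\]
By Lemma \ref{lem-cones}(iii) this proves the first two relations. Classical convolution preserves $\preceq_4$. So Hein\"avaara's theorem and induction give $\phi_n\preceq_4\phi_{n-1}*\mu_n\preceq_4\gamma_n$.

In the general case let $\xi_i$ be classically independent with distributions $\mu_i$. Let $\xi_i^N$ be the conditional expectations of $\xi_i$ along an increasing sequence of finite $\sigma$-algebras that generates $\sigma(\xi_i)$. Their distributions are centered, finitely supported, and converge weakly to $\mu_i$. Let $\lambda^N$ be any of the four convolutions of these distributions. For $t\ge0$, both $\psi_t(x)=(|x|-t)_+^3$ and its second derivative are convex. The case already proved and Jensen's inequality give
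\[
\int\psi_t\dd\lambda^N\le\Ex\,\psi_t\Big(\sum_i\xi_i^N\Big)\le\Ex\,\psi_t\Big(\sum_i\xi_i\Big).
\]
The right-hand side tends to zero as $t\to\infty$, so $|x|^3$ is uniformly integrable w.r.t.\ the $\lambda^N$. By the weak continuity of the convolutions, the first three moments and the integrals of $(x-t)_+^3$ converge as $N\to\infty$. This completes the proof.
\end{proof}

In particular, all absolute moments of order $p\ge3$ increase along this chain.

\subsection{Limits of the comparison for mixtures}\label{subsec-counter}

\begin{proposition}
There are bigraphs $\G\le\G'$ on three colors and centered two-point distributions for which $\lambda_\G\preceq_4\lambda_{\G'}$ fails.
\end{proposition}

\begin{proof}
Let the colors $1$ and $2$ be free in $\G$ and tensor independent in $\G'$. In both bigraphs let $3$ be boolean independent of each of them. Take $\mu_1=\mu_2=\mu=\frac12(\delta_{-1}+\delta_1)$ and $\mu_3=\rho$. In an admissible partition, no block of color $3$ surrounds an index of color $1$ or $2$, and vice versa. So $X_1+X_2$ and $X_3$ are boolean independent, and
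\[
\lambda_\G=(\mu\boxplus\mu)\uplus\rho,\qquad\lambda_{\G'}=(\mu*\mu)\uplus\rho.
\]
Consider first $\rho=\delta_{-1}$. Then
\[
F_{\lambda_\G}(z)=\sqrt{z^2-4}+1,\qquad F_{\lambda_{\G'}}(z)=\frac{z(z^2-4)}{z^2-2}+1.
\]
So $\lambda_\G$ has a positive density on $(-2,2)$, whereas $\lambda_{\G'}$ consists of three atoms, all below $2$. Choose $t<2$ above these atoms. Then
\[
\int(x-t)_+^3\dd\lambda_\G>0=\int(x-t)_+^3\dd\lambda_{\G'}.
\]
The first three moments of the two measures agree, and therefore also
\begin{equation}\label{eq-reverse}
\int(t-x)_+^3\dd\lambda_\G>\int(t-x)_+^3\dd\lambda_{\G'}.
\end{equation}
Now take the centered measure $\rho=(1-\varepsilon)\delta_{-1}+\varepsilon\delta_{(1-\varepsilon)/\varepsilon}$. As $\varepsilon\to0$, the two convolutions converge weakly to the previous ones. They are supported in $[-3,\infty)$, since we may take $X_v\ge-1$ for all $v$. On this half-line $(t-x)_+^3$ is bounded. So \eqref{eq-reverse} persists for small $\varepsilon$.
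\end{proof}

\begin{remark}
For $\rho=\delta_{-1}$ and large $s$ we have $\int e^{sx}\dd\lambda_\G>\int e^{sx}\dd\lambda_{\G'}$. Expanding the exponential of $s\sum_v(X_v+\mathbf{1})$, we see that \eqref{eq-comparison} fails for some word in the positive operators $X_v+\mathbf{1}$. So Condition (H2) cannot be omitted from Theorem \ref{thm-comparison}.

The example uses a boolean relation. We do not know whether $\lambda_\Gamma\preceq_4\lambda_{\Gamma'}$ holds for all graphs $\Gamma\subseteq\Gamma'$ and all compactly supported marginals.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aj} O.~Arizmendi and S.~G.~G.~Johnston, Free probability via entropic optimal transport, preprint, 2023.

\bibitem{bmt} O.~Arizmendi, S.~R.~Mendoza, and J.~Vazquez-Becerra, BMT independence, J. Funct. Anal. 288 (2025).

\bibitem{bv} H.~Bercovici and D.~Voiculescu, Free convolution of measures with unbounded support, Indiana Univ. Math. J. 42 (1993), 733--773.

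\bibitem{dr} P.~Diaconis and A.~Ram, Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke algebra techniques, Michigan Math. J. 48 (2000), 157--190.

\bibitem{fmns} M.~F\'evrier, M.~Mastnak, A.~Nica, and K.~Szpojankowski, Using Boolean cumulants to study multiplication and anti-commutators of free random variables, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{franz} U.~Franz, Monotone and Boolean convolutions for non-compactly supported probability measures, Indiana Univ. Math. J. 58 (2009), arXiv:math/0703408.

\bibitem{gj} N.~Gilliers and D.~Jekel, Bigraph independence: a mixture of the five natural independences, arXiv:2601.15215.

\bibitem{heinavaara} O.~Hein\"avaara, Convolution comparison measures, arXiv:2602.10373.

\bibitem{jl} D.~Jekel and W.~Liu, An operad of non-commutative independences defined by trees, Dissertationes Math. 553 (2020).

\bibitem{jh} C.~R.~Johnson and C.~J.~Hillar, Eigenvalues of words in two positive definite letters, SIAM J. Matrix Anal. Appl. 23 (2002), 916--928.

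\bibitem{km} R.~Kumar and R.~Meka, A non-commutative binomial theorem, extensions, and applications, arXiv:2611.33774.

\bibitem{maassen} H.~Maassen, Addition of freely independent random variables, J. Funct. Anal. 106 (1992), 409--438.

\bibitem{mlotkowski} W.~M{\l}otkowski, $\Lambda$-free probability, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 7 (2004), 27--41.

\bibitem{muraki} N.~Muraki, The five independences as natural products, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003), 337--371.

\bibitem{ns} A.~Nica and R.~Speicher, Lectures on the Combinatorics of Free Probability, Cambridge University Press, 2006.

\bibitem{osty} P.~Oliveira Santos, R.~Tripathi, and P.~Youssef, Khintchine inequalities, trace monoids and Tur\'an-type problems, arXiv:2506.02517.

\bibitem{plevnik} L.~Plevnik, On a matrix trace inequality due to Ando, Hiai and Okubo, Indian J. Pure Appl. Math. 47 (2016), 491--500.

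\bibitem{simon} B.~Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, J. Funct. Anal. 28 (1978), 377--385.

\bibitem{soong} C.-X.~Soong, Higher-order convex orders under free additive convolution, arXiv:2609.35901.

\bibitem{sw} R.~Speicher and J.~Wysocza\'nski, Mixtures of classical and free independence, Arch. Math. 107 (2016), 445--453.

\bibitem{viennot} G.~X.~Viennot, Heaps of pieces, I: basic definitions and combinatorial lemmas, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\end{thebibliography}

\end{document}
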